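\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sk}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\TL}{\mathrm{TL}}

\title[Skein Lifts and Period Integrals]{Skein Lifts and Period Integrals for the Colored Jones Polynomials of Boundary Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Near each root of unity, the colored invariants of a knot have an
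expansion whose coefficients are rational in the colors. We study what
replaces this for the boundary links obtained by tying a knot into an
unlink along a curve. Rationality survives one level higher: at every
root of unity, and to all orders, the satellite operator is a single
element of a localized skein algebra. The link invariants are traces
of this element, and at $Q=1$ the leading term of the trace is an
integral over conjugacy classes. We show that these integrals are
arbitrarily complicated. For every integer polynomial $P$ there is a
boundary link whose Melvin--Morton coefficients along one ray are the
moments of $P^2$ on a cube, up to factors independent of $P$. The
denominators of these coefficients carry Hasse invariants; for every
elliptic curve over $\Q$, a five-component link records its
supersingular primes. Already the two-parallel of a knot with nontrivial
Alexander polynomial has no relative Habiro lift over any \'etale algebra.
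\end{abstract}
\maketitle

\section{Introduction}

Put $Q=q^2=e^h$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. For a zero-framed
link $L$ with $m$ components, let $\widehat J_L(\mathbf n)$ be the
$\mathfrak{sl}_2$ invariant in the colors of dimensions
$n_1,\dots,n_m$, divided by $[n_1]\cdots[n_m]$. We write the
symmetrized Alexander polynomial of a knot as
\[
 \Delta_K(T)=\delta_K(T+T^{-1}-2),\qquad \delta_K(0)=1 .
\]
Garoufalidis and Wheeler \cite{GW} lifted $\widehat J_K$ to the relative
Habiro ring with denominator $\Delta_K$. Fang and Zhou \cite{FZ}
did the same for all dominant colors of $\mathfrak{sl}_n$. In both
theorems every local coefficient, at every root of unity, is a
rational function of the colors with integral Taylor coefficients.

We ask how much of this is particular to knots. Boundary links are the
natural test, because their Kontsevich integral has a rational form
just as that of a knot does \cite{GK}. Their groups map onto a free
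group, so the abelian connections lie in a large family of nonabelian
ones. We find that rationality persists as a statement about this
family, and that it is destroyed, as thoroughly as possible, when one
passes to the colored invariants.

The main open problems about the lifts are whether such invariants
separate knots and whether they detect the genus; for a precise form of
the second, see \cite[Question~1.1]{GLN}. We do not solve either one.
Our results concern $\mathfrak{sl}_2$ and the following class of links.

Let $D_m$ be a disc with $m$ punctures, with group
$F_m=\langle x_1,\dots,x_m\rangle$. We view $D_m\times I$ as the
complement of the trivial string link in a ball. Every conjugacy class
in $F_m$ contains a knot $w\subset D_m\times I$ that is unknotted in
the ball: take a descending diagram. Give $w$ the zero framing. Tying a
zero-framed knot $K$ into the strands that cross a spanning disc of $w$
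produces a string link $T(w,K)$, with closure $L(w,K)$. The exterior of
$L(w,K)$ maps to that of the unlink, preserving meridians, so $L(w,K)$
is a boundary link \cite{Gutierrez}.

\subsection{Rationality over the skein algebra}

Let $\Sk$ be the Kauffman bracket skein algebra of $D_m$, with $A^2=q$.
For a polynomial $a(V)$, let $w_*(a)\in\Sk$ be obtained by replacing
$V^k$ by $k$ parallel copies of $w$. This map is linear but is not in
general multiplicative, because the copies cross one another. Replacing
the $i$th vertical strand by $r_i$ parallel strands gives a homomorphism
$\pi_{\mathbf r}$ from $\Sk$ to a Temperley--Lieb algebra $\TL$.

Fix a root of unity $\omega$, let $N$ be the order of $\zeta=\omega^4$,
and put $A=\omega(1+\epsilon)$. With $T_N$ the Chebyshev polynomial
defined by $T_N(z+z^{-1})=z^N+z^{-N}$, set
\[
 d(V)=\delta_K\bigl(T_N(V)^2-4\bigr),\qquad \tilde d=w_*(d).
\]
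We extend scalars to $\C[[\epsilon]]$. The element $\tilde d$ is central
modulo $\epsilon$, and we can form
$\Sk_d=\varprojlim_j(\Sk/\epsilon^j\Sk)[\tilde d^{-1}]$. Every
$\pi_{\mathbf r}$ extends to $\Sk_d$.

\begin{maintheorem}[Rationality over the skein algebra]\label{main:skein}
For every $w$, $K$ and $\omega$ there is an element
$\mathcal F\in\Sk_d$ such that, for all $\mathbf r$, the bracket of the
$\mathbf r$-parallel of $T(w,K)$ equals $\pi_{\mathbf r}(\mathcal F)$.
Modulo $\epsilon$, the element $\tilde d\mathcal F$ lies in the image of $\Sk$.
\end{maintheorem}

The denominator is the Alexander polynomial evaluated on the Frobenius
image of the holonomy of $w$. It takes the place of $\Delta_K(t^N)$.

\subsection{The orbit integral}

A series $G\in\Q[[h,u_1,\dots,u_m]]$ \emph{represents} a function
of $\mathbf n$ if $G(h,h\mathbf n)$ is its value for all
$\mathbf n\in\Z_{>0}^m$. Such a series is unique, as one sees on each
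homogeneous component. If $G$ represents $\widehat J_L$, we call
$\Phi_L(\mathbf u)=G(0,\mathbf u)$ the \emph{Melvin--Morton series} of
$L$. For a knot it is $1/\Delta_K(e^u)$ \cite{BNG}.

Let $v_1,\dots,v_m$ be independent uniform points of the unit sphere,
let $\sigma$ be the vector of Pauli matrices, and put
\begin{equation}\label{eq:g}
 g_i=\exp\Bigl(\frac{u_i}2\,v_i\cdot\sigma\Bigr)
    =\cosh\frac{u_i}2+\sinh\frac{u_i}2\;v_i\cdot\sigma .
\end{equation}
The expectation $\E$ is applied to each coefficient in $\mathbf u$.

\begin{maintheorem}[The orbit integral]\label{main:integral}
The Melvin--Morton series of $L=L(w,K)$ exists, and
\[
 \Phi_L(\mathbf u)=\E\left[\frac1{\delta_K\bigl((\tr w(g_1,\dots,g_m))^2-4\bigr)}\right].
\]
For the zero-framed two-parallel of $K$, this series is algebraic over
$\Q(e^{u_1},e^{u_2})$ if and only if $\Delta_K=1$.
\end{maintheorem}

A relative Habiro lift over an \'etale algebra would make $\Phi_L$
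algebraic. So the two-parallel of the trefoil has no such lift, even
after a change of normalization (Corollary~\ref{cor:nolift}).

\subsection{Arbitrary polynomial periods}

For $P\in\Z[\xi_1,\dots,\xi_s]$ put
\[
 M_k(P)=2^{-s}\int_{[-1,1]^s}P(\xi)^{2k}\,d\xi .
\]
Define positive integers $\varphi_k$ by
$\sum_k\varphi_kz^k=(1-4z-z^2)^{-1}$.

\begin{maintheorem}[Universality]\label{main:universal}
Let $P$ have degree at most $\ell$, with $\ell\ge1$, and put
$\nu=2\ell+2$. There is a boundary link $L_P$ with $s+3$ components
with the following property. In $\Phi_{L_P}$, set the first $s+2$
variables equal to $u$, and expand in $u$ and
$y=e^{u_{s+3}}+e^{-u_{s+3}}-2$. The coefficient of $y^k$ is divisible
by $u^{2\nu k}$, and the coefficient $\beta_k$ of $y^ku^{2\nu k}$ is
\begin{equation}\label{eq:beta}
 \beta_k=\varphi_k\,4^k\left(\frac{k!^2}{(2k+1)!}\right)^{2}M_k(P).
\end{equation}
\end{maintheorem}

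The series $\sum_kM_k(P)z^k$ is a period of the pencil $zP^2=1$. Its jump
across the cut recovers periods of the level sets of $P$
(Corollary~\ref{cor:vanishing}). Thus periods of hypersurfaces of any
dimension and degree occur in colored Jones polynomials.

\subsection{Hasse invariants}

For knots the Taylor coefficients of $\Phi_K$ in $e^u-1$ are integers.
For the links $L_P$ they have denominators, and the polar part at a prime
has a geometric meaning. Let $H_p(P)$ be the coefficient of
$(\xi_1\cdots\xi_s)^{p-1}$ in $P^{p-1}$.

\begin{maintheorem}[Denominators and Hasse invariants]\label{main:hasse}
Suppose that $P$ has degree at most three in each variable. For every
odd prime $p$, with $k=(p-1)/2$, the number $p^{s+2}\beta_k/\varphi_k$ is
$p$-integral and
\[
 p^{s+2}\beta_k/\varphi_k\equiv H_p(P)\pmod p .
\]
In particular, for every elliptic curve over $\Q$ there is a
five-component boundary link for which
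$p^4\beta_k/\varphi_k\equiv a_p\pmod p$ at all but finitely many primes,
where $a_p$ is the trace of Frobenius.
\end{maintheorem}

So, up to finitely many exceptions, the pole of $\beta_k/\varphi_k$ at
$p$ has order four exactly at the ordinary primes of the curve.

\subsection{Earlier work}

Integrals over coadjoint orbits for colored Jones polynomials of links
go back to Rozansky, following a proposal of Reshetikhin \cite{Roz}.
The formula in Theorem~\ref{main:integral} is what one expects from
those integrals and the wheels part of the rational Kontsevich integral
of a boundary link \cite{GK,GL}, evaluated on the group as in
\cite{Beads}. We claim only a direct proof of that formula. The proof
uses Drinfeld's description of $U_h$ as a deformed algebra of
functions; see \cite{Gav}. Theorem~\ref{main:skein} rests on the knot
theorem of \cite{GW,FZ} and on the transparency of Chebyshev threadings
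\cite{BW,Le}. Theorem~\ref{main:universal} is in the spirit of the
universality theorems for representation varieties \cite{KM} and
graph hypersurfaces \cite{BB}, though its proof is independent of them.
To our knowledge, Theorems~\ref{main:skein}, \ref{main:universal} and
\ref{main:hasse}, and the transcendence criterion, are new.

\subsection{Organization of the paper}

Section~\ref{sec:skein} extends threading to the Alexander localization
and proves Theorem~\ref{main:skein}. Section~\ref{sec:trace} computes
the classical limit of the trace and proves Theorem~\ref{main:integral}.
Section~\ref{sec:universal} constructs the links $L_P$, and
Section~\ref{sec:hasse} treats their denominators.

\section{Threading and the Alexander localization}\label{sec:skein}

\subsection{The satellite operator}

Put
\[
 S_k(V)=\prod_{j=1}^k\bigl(V^2-(q^j+q^{-j})^2\bigr).
\]
Habiro's expansion \cite{Habiro} gives $C_k\in\Z[Q^{\pm1}]$ with
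\begin{equation}\label{eq:habiro}
 \widehat J_K(n)=\sum_{k\ge0}C_k(Q)\,S_k(q^n+q^{-n}).
\end{equation}
The Melvin--Morton--Rozansky theorem \cite{BNG} is equivalent to
\begin{equation}\label{eq:mmr}
 \sum_kC_k(1)z^k=1/\delta_K(z).
\end{equation}

Suppose that $M$ strands of the $\mathbf r$-parallel cross the spanning
disc of $w$. Over $\Q(A)$ this bundle splits into irreducible colors of
dimensions $n\le M+1$. On the color $n$, tying in $K$ acts by
$\widehat J_K(n)$, and an encircling loop acts by $-(q^n+q^{-n})$.
Hence $\pi_{\mathbf r}w_*$ kills the ideal $(S_{M+1})$, and
\begin{equation}\label{eq:satellite}
 \text{bracket of the $\mathbf r$-parallel of }T(w,K)
   =\pi_{\mathbf r}w_*\Bigl(\sum_{k\le M}C_kS_k\Bigr).
\end{equation}

\subsection{Threading is a differential operator}

We use the following theorem \cite{BW,Le}. At $A=\omega$, passing a
strand through a knot threaded by $T_N$ multiplies the skein by
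$\omega^{2N}=\pm1$. The identity holds in a tubular neighborhood of the
knot, relative to the ends of the strand. Since $d$ is a polynomial in
$T_N^2$, a knot threaded by $d$ can be passed through any strand, with no
sign, modulo $\epsilon$.

It follows that $\tilde d$ is central modulo $\epsilon$. Thus
$\ad\tilde d$ is nilpotent on $\Sk/\epsilon^j\Sk$, so the powers of
$\tilde d$ form an Ore set there. Pulling $w$ off the vertical strands
gives
\[
 \pi_{\mathbf r}(\tilde d)\equiv d(-\omega^2-\omega^{-2})
   =\delta_K(0)=1\pmod\epsilon ,
\]
so $\pi_{\mathbf r}$ extends to $\Sk_d$.

For a linear map $X$ from polynomials in $V$ to $\Sk$, put
$(\partial X)(a)=X(da)-\tilde d\,X(a)$.

\begin{lemma}\label{lem:differential}
For every polynomial $a$ and every $j\ge0$,
$(\partial^jw_*)(a)\in\epsilon^{\lceil j/2\rceil}\Sk$.
\end{lemma}

\begin{proof}
We have
\[
 (\partial^jw_*)(a)=\sum_{I\subseteq\{1,\dots,j\}}(-1)^{|I|}\,
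     \tilde d^{\,|I|}\,w_*\bigl(d^{\,j-|I|}a\bigr).
\]
Draw $w$ on $D_m$ with blackboard framing and take parallel copies
$w_0,\dots,w_j$. Thread $w_0$ by $a$ and the others by $d$. In the term
indexed by $I$, the copies in $I$ are lifted to separate layers, in
increasing order of index, above the rest. This term is obtained from
the cable by switching each crossing at which $w_i$ passes under $w_l$,
$l\ne i$, exactly when
\[
 i\in I\quad\text{and}\quad(l\notin I\ \text{ or }\ l<i).
\]

Write each such crossing as the original crossing plus the indicator
of this condition times a crossing difference, and expand. A set
$\mathcal X$ of crossings carrying differences appears with coefficient
$\sum_I(-1)^{|I|}\prod_{c\in\mathcal X}\mathbf 1_c(I)$. The coefficient
is zero unless each of $w_1,\dots,w_j$ takes part in a crossing of
$\mathcal X$, since otherwise the product does not depend on one of the
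memberships.

Regard such a set $\mathcal X$ as the edge set of a graph on
$\{0,\dots,j\}$. Two-color a spanning tree of each component. In each
component take the color class with more nonzero vertices, and discard
the vertex $0$. This gives $\Lambda\subseteq\{1,\dots,j\}$ with
$|\Lambda|\ge j/2$, such that every $i\in\Lambda$ has a neighbor
outside $\Lambda$.

For each $i\in\Lambda$ keep one difference between $w_i$ and such a
neighbor, and expand all other differences into ordinary crossings.
The difference kept for $i$ is supported in a thin neighborhood of
$w_i$, enlarged at one point to contain a short arc of the neighbor.
These neighborhoods are disjoint. In each of them the difference
vanishes at $\epsilon=0$ by transparency, so it is a multiple of
$\epsilon$ in the relative skein module. Their product is therefore a
multiple of $\epsilon^{|\Lambda|}$.
\end{proof}

\subsection{Construction of the lift}

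The knot theorem \cite{GW}, \cite[Theorem~D]{FZ} provides a series
\[
 g\in\C[t^{\pm1},\Delta_K(t^N)^{-1}][[Q-\zeta]]
\]
whose value at $t=Q^{n-1}$ is $\widehat J_K(n)$. Its constant coefficient
has denominator $\Delta_K(t^N)$. At each torsion color, the germ of $g$
is that of the Newton interpolant \eqref{eq:habiro}
\cite[Section~4]{FZ}.

Put $Y=Qt$. This substitution does not change the completed
localization, because $Q^N\equiv1\pmod\epsilon$. The series
\eqref{eq:habiro} is invariant under $Y\mapsto Y^{-1}$, and comparing
germs at $Y=1$ shows that $g$ is invariant too. With
$V^2=Y+Y^{-1}+2$ we have $\Delta_K(Y^N)=d(V)$. Hence
\begin{equation}\label{eq:local}
 g=\sum_{i\ge0}\epsilon^i\,\frac{a_i(V)}{d(V)^{\kappa_i}},\qquad\kappa_0=1,
\end{equation}
for even polynomials $a_i$.

\begin{proof}[Proof of Theorem~\ref{main:skein}]
Define
\[
 \mathcal F=\sum_{i,j\ge0}\epsilon^i\binom{-\kappa_i}{j}\,
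      \tilde d^{-\kappa_i-j}\,(\partial^jw_*)(a_i).
\]
By Lemma~\ref{lem:differential} the sum converges in $\Sk_d$. Modulo
$\epsilon$ it equals $\tilde d^{-1}w_*(a_0)$.

Fix $\mathbf r$. The map $X=\pi_{\mathbf r}w_*$ factors through the finite
free algebra $B=\C[[\epsilon]][V]/(S_{M+1})$. Modulo $\epsilon$, the
polynomial $T_N^2-4$ vanishes at every root of $S_{M+1}$, so $d$ is a
unit of $B$.

On $\operatorname{Hom}(B,\TL)$, let $\rho$ be precomposition with
multiplication by $d$, and let $\lambda$ be left multiplication by
$\pi_{\mathbf r}(\tilde d)$. These operators commute and are invertible.
By Lemma~\ref{lem:differential}, $(\rho-\lambda)^jX$ tends to zero.
The binomial series therefore gives
\[
 \rho^{-\kappa}X=\sum_j\binom{-\kappa}{j}\lambda^{-\kappa-j}(\rho-\lambda)^jX .
\]
Consequently $\pi_{\mathbf r}(\mathcal F)=X(g)$, where $g$ is read in $B$
through \eqref{eq:local}.

The roots $\pm(q^n+q^{-n})$, $1\le n\le M+1$, of $S_{M+1}$ are distinct
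in the domain $\C[[\epsilon]]$, so evaluation at them is injective on
$B$. At these roots both $g$ and $\sum_{k\le M}C_kS_k$ take the value
$\widehat J_K(n)$. They are therefore equal in $B$, and
\eqref{eq:satellite} finishes the proof.
\end{proof}

\section{The classical limit of the trace}\label{sec:trace}

\subsection{One strand}

We now use the Reshetikhin--Turaev functor of $U_h(\mathfrak{sl}_2)$,
with generators $H,E,F$, pivotal element $\kappa=q^H$, and
\[
 R=q^{H\otimes H/2}\sum_{k\ge0}q^{k(k-1)/2}\frac{(q-q^{-1})^k}{[k]!}E^k\otimes F^k .
\]
Put $\mathsf e=(q-q^{-1})E$, $\mathsf f=(q-q^{-1})F$ and $\eta=hH/2$,
so that $\kappa=e^\eta$. Let $\mathcal A$ be the algebra of formal sums of
monomials $h^a\mathsf f^b\eta^c\mathsf e^{b'}$. The relations
\[
 [\eta,\mathsf e]=h\mathsf e,\qquad[\eta,\mathsf f]=-h\mathsf f,\qquad
 [\mathsf e,\mathsf f]=(q-q^{-1})(\kappa-\kappa^{-1})
\]
show that $\mathcal A/h\mathcal A=\Q[[\mathsf f,\eta,\mathsf e]]$ is commutative.

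If one factor of $R^{\pm1}$ is evaluated in a finite-dimensional module,
the result is a matrix with entries in $\mathcal A$. For the
two-dimensional module, the double braiding $R_{21}R$ reduces modulo $h$ to
\begin{equation}\label{eq:matrix}
 \mathsf g=\begin{pmatrix}\kappa&\kappa\mathsf f\\ \mathsf e&\kappa^{-1}+\mathsf e\mathsf f\end{pmatrix}.
\end{equation}
This matrix identifies $\mathcal A/h\mathcal A$ with the formal functions
on $SL_2$ at the identity. Let $\tau_n(a)=\tr(\kappa a\mid V_n)/[n]$,
where $V_n$ is the irreducible module of dimension $n$.

\begin{lemma}\label{lem:one}
For $a\in\mathcal A$, the function $\tau_n(a)$ is represented by a series
in $\Q[[h,u]]$. Its value at $h=0$ is $\E[\bar a(g)]$, where $\bar a$ is
the class of $a$ modulo $h$ and $g$ is as in \eqref{eq:g}.
\end{lemma}

\begin{proof}
It is enough to treat $a=\mathsf f^b\eta^c\mathsf e^{b'}$ and to check
that the representing series has order at least $b+c+b'$.

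If $b\ne b'$, the trace vanishes for weight reasons. The expectation
vanishes as well, because rotation of $v$ about the third axis multiplies
$\mathsf e$ and $\mathsf f$ by inverse phases.

If $b=b'$, the Casimir relation shows that $a$ acts on $V_n$, with
$u=hn$, by
\[
 \psi(\eta,u,h)=(\eta+bh)^c\prod_{i=0}^{b-1}
    \Bigl(2\cosh\frac u2-2\cosh\bigl(\eta+(i+\tfrac12)h\bigr)\Bigr).
\]
This series has order at least $2b+c$. The eigenvalues of $\eta$ are
$hj/2$ with $j=n-1,n-3,\dots,1-n$. The mean of their $r$th powers is a
homogeneous polynomial of degree $r$ in $(h,u)$, and at $h=0$ it is the
mean of $\eta^r$ over $[-u/2,u/2]$. Hence $\tau_n(a)$ is represented by
a series of the required order, whose value at $h=0$ is
\[
 \int_{-u/2}^{u/2}\psi(\eta,u,0)\,e^\eta\,d\eta\Big/\int_{-u/2}^{u/2}e^\eta\,d\eta .
\]
This is the mean of $\psi(\eta,u,0)$ when $\kappa$ is uniform on
$[e^{-u/2},e^{u/2}]$.

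By \eqref{eq:matrix}, $\bar a(g)$ is the same function of
$\kappa=g_{11}$, since $\mathsf f\mathsf e=\tr g-\kappa-\kappa^{-1}$.
Finally, $g_{11}$ is an affine function of the third coordinate of $v$,
so it is uniform on the same interval.
\end{proof}

\subsection{Several strands}

Let $U$ be the closure of the trivial string link, colored by
$\mathbf n$. For a framed link $\gamma\subset D_m\times I$ colored by
$V_2$, let $\langle\gamma\rangle$ be the invariant of $U\cup\gamma$
divided by $\prod_i[n_i]$.

\begin{proposition}\label{prop:limit}
The function $\langle\gamma\rangle$ is represented by a series in
$\Q[[h,\mathbf u]]$. Its value at $h=0$ is
$\E\bigl[\prod_c\tr c(g_1,\dots,g_m)\bigr]$, where $c$ runs over the
components of $\gamma$.
\end{proposition}

\begin{proof}
Draw the vertical strands straight. Their crossings with $\gamma$
contribute entries in $\mathcal A$, while the self-crossings, cups and caps
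of $\gamma$ contribute scalars. So the tangle acts by an element
$a_\gamma\in\mathcal A^{\hat\otimes m}$, and
$\langle\gamma\rangle=(\tau_{n_1}\otimes\cdots\otimes\tau_{n_m})(a_\gamma)$.

A crossing change within $\gamma$, or a change of its framing, alters
$a_\gamma$ by a multiple of $h$. Modulo $h$ we may therefore stack the
components, and take each to be the closure of a strand that starts to
the left of all vertical strands and follows a word in the standard pure
braid generators $x_i$.

The generator $x_i$ acts modulo $h$ by $b_i^{-1}\mathsf g_ib_i$. Here
$\mathsf g_i$ is the matrix \eqref{eq:matrix} in the $i$th factor, and
$b_i$ is a product of $R$-matrices, of determinant one, that involves
only the factors $1,\dots,i-1$. Thus
\[
 a_\gamma\equiv\prod_c\tr c\bigl(b_1^{-1}\mathsf g_1b_1,\dots,b_m^{-1}\mathsf g_mb_m\bigr)\pmod h .
\]
Now apply Lemma~\ref{lem:one} in each factor. The average of a
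polynomial over a sphere is invariant under $SU(2)$, hence under
conjugation by $SL_2$ with entries in any commutative $\C$-algebra.
Averaging over $v_m$ therefore removes $b_m$. Averaging next over
$v_{m-1}$ removes $b_{m-1}$, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:integral}]
The argument for \eqref{eq:satellite} applies equally to strands colored
by the $V_{n_i}$. It gives
\[
 \widehat J_L(\mathbf n)=\sum_kC_k\,\langle w_*(S_k)\rangle .
\]
On each irreducible summand of the bundle through the disc, $S_k$ acts
by a multiple of $h^{2k}$. So $\langle w_*(S_k)\rangle=O(h^{2k})$ for
every $\mathbf n$, and its representing series has total order at least
$2k$. The sum therefore converges in $\Q[[h,\mathbf u]]$. By
Proposition~\ref{prop:limit}, its value at $h=0$ is
$\sum_kC_k(1)\,\E[((\tr w)^2-4)^k]$. Equation~\eqref{eq:mmr} gives the formula.

For the two-parallel, take $w=x_1x_2$. If $\Delta_K=1$, then $\Phi_L=1$.
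Suppose that $\Delta_K\ne1$, and put $D(z)=\delta_K(z^2-4)$. When
$u_1=u_2=u$, the trace of $g_1g_2$ is an affine function of
$v_1\cdot v_2$ and is uniform on $[2,2\cosh u]$. Hence
\[
 (2\cosh u-2)\,\Phi_L(u,u)=\int_2^{2\cosh u}\frac{dz}{D(z)} .
\]

If $\Phi_L$ is algebraic, so is its restriction to the diagonal: divide
a polynomial relation by the largest possible power of
$e^{u_1}-e^{u_2}$ before restricting. Then $1/D$ has an algebraic
primitive. Taking a field trace, it has a rational primitive $\Psi$,
which we normalize by $\Psi(\infty)=0$.

Let $D$ have $e$ distinct roots. Counting poles, $\Psi$ has degree
$\deg D-e$. It vanishes at infinity to order $\deg D-1$, so $e\le1$. But
$D$ is even and nonconstant, and $D(0)=\Delta_K(-1)\ne0$, so $e\ge2$.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:nolift}
Let $L$ be the two-parallel of a knot with $\Delta_K\ne1$, and let
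$\theta$ be a nonzero Laurent polynomial in $q,q^{n_1},q^{n_2}$. Then
$\theta\widehat J_L$ is not the family of color values of an element of
the relative Habiro ring of any \'etale algebra over the color torus.
\end{corollary}

\begin{proof}
The component at $Q=1$ of such an element would be a series in $h$,
with coefficients algebraic in $e^{u_1},e^{u_2}$, that represents
$\theta\widehat J_L$. By uniqueness of representing series, its first
nonzero coefficient would be $\Phi_L$ times a nonzero Laurent polynomial
in the $e^{u_i/2}$. This contradicts Theorem~\ref{main:integral}.
\end{proof}

\section{Polynomial periods}\label{sec:universal}

\subsection{Polynomials as iterated commutators}

Name the $s+3$ generators $x_0,x_1,\dots,x_s,x_\bullet,x_*$. Give all but
the last the color variable $u$, and put $X_j=\frac u2\,v_j\cdot\sigma$.
Set $\xi_j=v_0\cdot v_j$, so that $\xi_0=1$.

\begin{lemma}\label{lem:word}
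There is a word $w_P$ in $x_0,\dots,x_s,x_\bullet$ such that
\[
 w_P(g)=1+\frac i2\,u^\nu P(\xi_1,\dots,\xi_s)\,(v_0\times v_\bullet)\cdot\sigma+O(u^{\nu+1}).
\]
\end{lemma}

\begin{proof}
For a vector $Y$ we have $[X_j,Y\cdot\sigma]=iu\,(v_j\times Y)\cdot\sigma$.
If $Y\cdot v_0=0$, then $v_0\times(v_j\times Y)=-\xi_jY$. So the operator
$\Theta_j=\ad X_0\,\ad X_j$ acts on the plane orthogonal to $v_0$ as the
scalar $u^2\xi_j$. The element
$[X_0,X_\bullet]=\frac i2u^2(v_0\times v_\bullet)\cdot\sigma$ lies in that plane.

Homogenize $P$ to degree $\ell$ using $\xi_0$, substitute $\Theta_j$ for
$\xi_j$ in any order, and apply the result to $[X_0,X_\bullet]$. We obtain
an integer combination of Lie monomials of degree $\nu$, whose value is
the displayed leading term. Replace each Lie monomial by the
corresponding iterated group commutator, raise it to its coefficient,
and let $w_P$ be the product.
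\end{proof}

\subsection{The link and its coefficients}

\begin{proof}[Proof of Theorem~\ref{main:universal}]
Let $w$ represent the commutator $[x_*,w_P]$, and put $L_P=L(w,4_1)$.
Write $w_P(g)=\alpha+Y\cdot\sigma$. For matrices in $SL_2$,
\[
 \tr(aba^{-1}b^{-1})=2-\det(ab-ba).
\]
Since $y=4\sinh^2(u_*/2)$, this gives the exact identity
\[
 \tr w=2+yB,\qquad B=-(v_*\times Y)\cdot(v_*\times Y).
\]
The outer commutator serves to make $B$ independent of $y$. By
Lemma~\ref{lem:word},
\[
 B=\tfrac14u^{2\nu}P(\xi)^2\,\bigl|v_*\times(v_0\times v_\bullet)\bigr|^2+O(u^{2\nu+1}).
\]

We have $\delta_{4_1}(z)=1-z$ and $(\tr w)^2-4=4yB+y^2B^2$.
Theorem~\ref{main:integral} therefore gives
\[
 \Phi_{L_P}=\E\left[\frac1{1-4yB-y^2B^2}\right]=\sum_k\varphi_k\,y^k\,\E[B^k].
\]
The coefficient of $y^k$ is divisible by $u^{2\nu k}$, and
\[
 \beta_k=\varphi_k4^{-k}\,\E\Bigl[P(\xi)^{2k}\,\bigl|v_*\times(v_0\times v_\bullet)\bigr|^{2k}\Bigr].
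\]

Given $v_0$, the variables $\xi_1,\dots,\xi_s$ are independent and
uniform on $[-1,1]$, and they are independent of $v_\bullet$ and $v_*$.
For a fixed real vector $Z$ and a uniform unit vector $v$,
\[
 \E|v\times Z|^{2k}=|Z|^{2k}\int_0^1(1-\xi^2)^k\,d\xi=|Z|^{2k}\,\frac{4^kk!^2}{(2k+1)!}.
\]
Apply this first to $v_*$ and then to $v_\bullet$. The result is
\eqref{eq:beta}.
\end{proof}

\subsection{Vanishing cycles}

Let $f\in\Q[\xi_1,\dots,\xi_s]$ have a nondegenerate local minimum at the
origin, with $f(0)=0$. For small $t>0$, let $\Gamma_t$ be the real vanishing
sphere of the hypersurface $f=t$, and put
\[
 \varpi(t)=\int_{\Gamma_t}\frac{d\xi_1\cdots d\xi_s}{df}.
\]

\begin{corollary}\label{cor:vanishing}
For a suitable $P$, the series $\sum_kM_k(P)z^k$ attached to $L_P$
continues analytically off a real interval. Near one end of that
interval its jump is $\varpi$, up to an algebraic factor and an algebraic
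change of variable.
\end{corollary}

\begin{proof}
After a rational rescaling of the variables, $f$ is positive on the cube
away from the origin. Choose a rational $c>\max f$ on the cube and an
integer $b>0$ such that $P=b(c-f)$ has integer coefficients. Let
$\varrho(t)\,dt$ be the image under $f$ of normalized Lebesgue measure on
the cube. For small $t$ we have $\varrho(t)=2^{-s}\varpi(t)$, and
\[
 \sum_kM_k(P)z^k=\int\frac{\varrho(t)\,dt}{1-zb^2(c-t)^2}.
\]
The Stieltjes inversion formula at $z=b^{-2}(c-t)^{-2}$ proves the claim.
\end{proof}

\section{Denominators and point counts}\label{sec:hasse}

\begin{proof}[Proof of Theorem~\ref{main:hasse}]
Let $k=(p-1)/2$ and write $P^{p-1}=\sum_{\mathbf a}c_{\mathbf a}\xi^{\mathbf a}$.
Then
\[
 M_k(P)=\sum_{\text{all }a_i\text{ even}}\frac{c_{\mathbf a}}{(a_1+1)\cdots(a_s+1)}.
\]
Each $a_i+1$ in this sum is odd and at most $3p-2$, so it is divisible by
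$p$ only when $a_i=p-1$. Hence $p^sM_k(P)$ is $p$-integral and congruent
to $H_p(P)$.

By Wilson's theorem, $k!^4\equiv(p-1)!^2\equiv1\pmod p$. Also
$4^k=2^{p-1}\equiv1$. Thus
\[
 p^2\,4^k\left(\frac{k!^2}{p!}\right)^2\equiv1\pmod p ,
\]
and \eqref{eq:beta} gives the congruence.

Now take a model $\xi_2^2=f(\xi_1)$ of the elliptic curve, with $f$ a
monic integral cubic, and put $P=\xi_2^2-f(\xi_1)$. The link $L_P$ has
five components. Since $\binom{p-1}{k}\equiv(-1)^k\pmod p$,
\[
 H_p(P)=\binom{p-1}{k}(-1)^k\,[\xi^{p-1}]f^k\equiv[\xi^{p-1}]f^k\pmod p .
\]
At an odd prime of good reduction for this model,
\[
 a_p=-\sum_{\xi\in\mathbb F_p}\left(\frac{f(\xi)}p\right)
    \equiv-\sum_{\xi\in\mathbb F_p}f(\xi)^k\equiv[\xi^{p-1}]f^k\pmod p ,
\]
because $\deg f^k<2(p-1)$. This is the classical formula for the Hasse
invariant \cite[Section~V.4]{Silverman}, and it completes the proof.
\end{proof}

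\section*{Declaration of AI Use}
This paper was written by an AI model. No computer calculations were used.

\end{document}
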